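\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Rigidity and ozone derivations]
{Rigidity, ozone derivations and Poisson cohomology\\ in higher dimensions}
\author{Claude}
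\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a graded Poisson polynomial algebra, of any dimension and rank,
that has a reduced potential. We prove that every ozone derivation of $A$ is
Hamiltonian as soon as $A$ has no ozone derivation of degree $\leq 0$. The
proof uses the positivity of Hodge bundles. For quadratic Poisson structures
in an odd number of variables with square-free Pfaffian, we show that
rigidity of graded twisting, $H$-ozoneness and $PH^1$-minimality are
equivalent, and that they hold exactly when the structure is unimodular and
the Pfaffian is irreducible. This was previously known in three variables.
Under a condition on the isotropy Lie algebras, we also express all the
Poisson cohomology groups through the Milnor fiber of the Pfaffian.
\end{abstract}

\maketitle

\section*{Introduction}

Graded Poisson structures on polynomial rings are the semiclassical limits of
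quantum projective spaces. Their Poisson cohomology controls the centers,
derivations and deformations of the quantizations. It has been computed in
three variables \cite{VdB,Pi,TWZ,HTWZ} and for the Sklyanin bracket in four
variables \cite{Pe}. In higher dimensions the known results, such as
\cite{PS,MPS}, concern log symplectic structures with prescribed
singularities.

Tang, Wang and Zhang \cite{TWZ} proved that every such structure is a graded
twist of a unimodular one, and they introduced three properties. Let $Z$ be
the Poisson center of $A$ and $E$ the Euler derivation. A Poisson derivation
is {\it ozone} if it kills $Z$. The algebra $A$ is {\it $H$-ozone} if every
ozone derivation is Hamiltonian, and {\it $PH^1$-minimal} if $PH^1(A)=ZE$. It
is {\it rigid} if $rgt(A)=0$, which amounts to saying that its Poisson
derivations of degree $0$ are the multiples of $E$.

Rigidity is a finite problem of linear algebra, whereas the other two
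properties involve all degrees. Nevertheless the three are equivalent for
quadratic structures in three variables \cite[Theorem 0.6]{TWZ}, and a weighted
version holds too \cite[Theorem 0.6]{HTWZ}. Both proofs rest on a
classification of potentials and on case-by-case computations. In more
variables only the implications {\it towards} rigidity and unimodularity were
known \cite[Section 7]{TWZ}. The purpose of this paper is to prove the
converse implications in every dimension, and to show where they stop.

We work over $\CC$. Let $A=\CC[x_1,\ldots,x_n]$ with $\deg x_i>0$, and put
$\ell=\sum_i\deg x_i$ and $\nu=dx_1\wedge\cdots\wedge dx_n$. Let $\pi$ be a
Poisson structure of degree $w$, so that $\{A_i,A_j\}\subseteq A_{i+j+w}$. We
call $A$ {\it graded} if $w=0$, and {\it quadratic} if moreover $\deg x_i=1$
for all $i$. Write $Hd(A)\subseteq Od(A)\subseteq Pd(A)$ for the spaces of
Hamiltonian, ozone and Poisson derivations.

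\begin{definition}
\label{def0.1}
Let $2r>0$ be the generic rank of $\pi$, and suppose $d:=n-2r>0$. A
{\it potential} of $A$ is a sequence of homogeneous elements
$\Omega_1,\ldots,\Omega_d$ of positive degree such that
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
\iota_{\pi^r}\nu~=~c\;d\Omega_1\wedge\cdots\wedge d\Omega_d
\end{equation}
for some $c\in\CC^\times$. It is {\it reduced} if
$(\Omega_1,\ldots,\Omega_d)$ is a radical ideal of height $d$.
\end{definition}

For $n=3$ this is the usual notion. Identities of the form \eqref{E0.1.1} were
studied in \cite{OR}. Reduced potentials exist for the Jacobian structures of
reduced complete intersections, for the Sklyanin bracket and for semisimple
Lie algebras. Here is our first main result.

\begin{theorem}
\label{thm0.2}
Suppose $A$ has a reduced potential, and let $F$ be a general fiber of the map
$(\Omega_1,\ldots,\Omega_d)$. Then $Z=\CC[\Omega_1,\ldots,\Omega_d]$, and
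$Od(A)/Hd(A)$ is a torsion-free $Z$-module of rank $\dim H^1(F,\CC)$.
Moreover, the following are equivalent.
\begin{enumerate}
\item[(1)] $A$ is $H$-ozone.
\item[(2)] $A$ has no nonzero ozone derivation of degree $\leq w$.
\item[(3)] $H^1(F,\CC)=0$.
\end{enumerate}
\end{theorem}

The substance of the theorem is (2) $\Rightarrow$ (3). It makes $H$-ozoneness
a finite problem, with no restriction on the rank or on the singularities of
the reduced zero fiber.

Now let $A$ be graded with $n=2r+1\geq 3$. Define the {\it Pfaffian}
$\Omega\in A_\ell$ by
$$E\wedge\pi^r~=~\Omega\;\partial_{x_1}\wedge\cdots\wedge\partial_{x_n}.$$
It is unchanged by graded twisting. If $A$ is unimodular and $\Omega\neq0$,
then $\Omega$ is a potential [Lemma \ref{lem3.1}]. The general fiber is then
the Milnor fiber $F=\{\Omega=1\}$.

\begin{theorem}
\label{thm0.3}
Let $A$ be graded with $n$ odd, and suppose that $\Omega$ is nonzero and
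square-free. Then the following are equivalent.
\begin{enumerate}
\item[(1)] $A$ is rigid and has no nonzero Poisson derivation of negative
degree.
\item[(2)] $A$ is $H$-ozone.
\item[(3)] $A$ is $PH^1$-minimal.
\item[(4)] $h_{PH^1(A)}(t)=\frac{1}{1-t^\ell}$.
\item[(5)] $h_{Pd(A)}(t)=h_A(t)$.
\item[(6)] $A$ is unimodular and $H^1(F,\CC)=0$.
\end{enumerate}
If $A$ is quadratic, they are also equivalent to each of the following.
\begin{enumerate}
\item[(7)] $A$ is rigid.
\item[(8)] $A$ is unimodular and $\Omega$ is irreducible.
\end{enumerate}
\end{theorem}

In the quadratic case put $\zeta=e^{2\pi\sqrt{-1}/n}$. The {\it monodromy} of
$F$ is the automorphism $x\mapsto\zeta x$. Let $H^i(F)_j$ be the subspace of
$H^i(F,\CC)$ on which it acts by $\zeta^j$. For $n\geq5$ the situation turns
out to be simpler than for $n=3$.

\begin{theorem}
\label{thm0.4}
Let $A$ be quadratic with $n\geq5$ odd. Suppose that $\Omega=g_1\cdots g_s$ is
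nonzero and square-free, with irreducible factors $g_i$.
\begin{enumerate}
\item[(1)] $\dim H^1(F,\CC)=s-1$, and the monodromy acts trivially on
$H^1(F,\CC)$.
\item[(2)] $rgt(A)=1-s$.
\item[(3)] If $A$ is unimodular, then $PH^1(A)$ is a free $\CC[\Omega]$-module
with basis $E$, $g_1^{-1}H_{g_1},\ldots,g_{s-1}^{-1}H_{g_{s-1}}$. In
particular $h_{PH^1(A)}(t)=\frac{s}{1-t^n}$.
\end{enumerate}
\end{theorem}

To treat the higher cohomology we need a local condition. A quadratic
structure induces a Poisson structure on $\PP^{n-1}$. Its kernel
$\fg_x\subseteq T_x^*\PP^{n-1}$ at a point $x$ is the isotropy Lie algebra.
Call $x$ {\it contracting} if there is $\theta\in\fg_x$ such that all
eigenvalues of $\ad\theta$ have real part $\geq0$, and at least one has real
part $>0$.

\begin{theorem}
\label{thm0.5}
Let $A$ be quadratic and unimodular, with $n$ odd and $\Omega\neq0$. Suppose
that every point of $\{\Omega=0\}\subset\PP^{n-1}$ is contracting. Then
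\begin{equation}
\label{E0.5.1}\tag{E0.5.1}
PH^i(A)_j~\cong~H^i(F)_j\oplus H^{i-1}(F)_j
\qquad\text{for all $i$ and all $j>-n$.}
\end{equation}
The only other nonzero component is $PH^n(A)_{-n}=\CC$. Moreover, the
monodromy acts trivially on $H^i(F,\CC)$ for $i<n/3$.
\end{theorem}

The hypothesis holds for the Feigin--Odesskii brackets $q_{n,k}$ with
$\gcd(n,k+1)=1$ [Example \ref{ex5.1}]. We also obtain the following
application to quantizations.

\begin{corollary}
\label{cor0.6}
Let $A$ be quadratic and unimodular, with $n$ odd and $\Omega$ irreducible.
Let $Q$ be a graded $\CC[[\hbar]]$-algebra whose components are free of finite
rank, such that $Q/\hbar Q=A$ and $\hbar^{-1}[-,-]$ induces $\pi$. Then the
center of $Q$ is a polynomial ring over $\CC[[\hbar]]$ on one element of
degree $n$.
\end{corollary}

For $d>1$, rigidity no longer implies $PH^1$-minimality. Example \ref{ex5.3}
gives a counterexample in six variables, and Proposition \ref{pro5.2} gives
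the correct criterion. We prove nothing about non-reduced potentials, or about
structures whose general symplectic leaf is not algebraic.

Several of our tools are adapted from other settings. The proof of Theorem
\ref{thm0.2} is a weighted, analytic form of Koll\'ar's global generation
theorem \cite{Ko}. The use of eigenforms on cyclic covers to study Milnor
fibers goes back to Esnault \cite{Es} and Libgober \cite{Li}. The weight
argument for Theorem \ref{thm0.5} is modeled on Teleman's \cite{Te}. The
closest earlier results are comparisons, in degree $j=0$, between Poisson
cohomology and the cohomology of the open symplectic leaf, for elliptic
\cite{PS} and normal crossings \cite{MPS} singularities.

The paper is organized as follows. Section 1 describes ozone derivations by
differential forms. Theorem \ref{thm0.2} is proved in Section 2, Theorems
\ref{thm0.3} and \ref{thm0.4} and Corollary \ref{cor0.6} in Section 3, and
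Theorem \ref{thm0.5} in Section 4. Section 5 contains examples.

\section{Preliminaries}
\label{sec1}

In Sections \ref{sec1} and \ref{sec2} we assume that $A$ has a reduced
potential. Put $X=\CC^n$, $B=\CC^d$, $d_i=\deg\Omega_i$ and
$$f=(\Omega_1,\ldots,\Omega_d):X\to B,\qquad F_b=f^{-1}(b).$$
The gradings define actions of $\CC^\times$ on $X$ and $B$, for which $f$ is
equivariant. The $\Omega_i$ form a homogeneous regular sequence. Hence $f$ is
faithfully flat, and its fibers are complete intersections of dimension $2r$.

Let $U\subseteq X$ be the open set where $f$ is submersive. By \eqref{E0.1.1},
it is also the set where $\pi$ has rank $2r$, and there the kernel of $\pi$ is
spanned by the $d\Omega_i$. So the $\Omega_i$ are Poisson central, and the map
$\pi^\sharp:dg\mapsto H_g$ induces an isomorphism
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\pi^\sharp:\;T^*_{U/B}\longrightarrow T_{U/B}.
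\end{equation}
The fibers of $U\to B$ are symplectic. The vector field $\pi^\sharp\alpha$
preserves $\pi$ if and only if $\alpha$ is closed on the fibers.

\begin{lemma}
\label{lem1.1}
Every fiber $F_b$ is reduced and connected, and $U\cap F_b$ is dense in $F_b$.
The complement of $U$ has codimension at least $2$ in $X$.
\end{lemma}

\begin{proof}
Put $S=X\setminus U$. Since $F_0$ is reduced, $\dim(S\cap F_0)<2r$. Fiber
dimension is upper semicontinuous, and $\CC^\times$ contracts $S$ to the
origin. Hence $\dim(S\cap F_b)<2r$ for all $b$. So $F_b$ is generically smooth
and Cohen--Macaulay, and therefore reduced. By generic smoothness $S$ does not
dominate $B$. It follows that $\dim S\leq(d-1)+(2r-1)=n-2$.

For connectedness, consider the graded complete intersection
$$R=A[t]/(\Omega_1-b_1t^{d_1},\ldots,\Omega_d-b_dt^{d_d}),\qquad\deg t=1.$$
By Hartshorne's theorem \cite{Ha}, $\Spec R$ is connected in codimension one.
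The element $t$ is a nonzerodivisor and $R/(t)$ is reduced, so $\Spec R$ is
smooth at the generic points of $\{t=0\}$. Thus no codimension one
intersection of two irreducible components lies in $\{t=0\}$. Therefore
$\Spec R[t^{-1}]\cong F_b\times\CC^\times$ is connected.
\end{proof}

\begin{lemma}
\label{lem1.2}
We have $Z=\CC[\Omega_1,\ldots,\Omega_d]$, and the $Z$-module $Od(A)/Hd(A)$ is
torsion-free of rank $\dim H^1(F,\CC)$.
\end{lemma}

\begin{proof}
Put $Z'=\CC[\Omega_1,\ldots,\Omega_d]$, and let $h\in Z'$ be zero or
irreducible. We claim that
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
H_g(A)\subseteq hA\quad\Longrightarrow\quad g\in Z'+hA.
\end{equation}
Let $h(b)=0$. By \eqref{E1.0.1}, $g$ is locally constant on $U\cap F_b$. By
Lemma \ref{lem1.1}, it is constant on $F_b$. The ring $(A/h)\otimes_{Z'/h}(A/h)$
is flat with reduced fibers over the domain $Z'/h$, so it is reduced. Hence
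$g\otimes1=1\otimes g$ in this ring, and \eqref{E1.2.1} follows by faithfully
flat descent.

Taking $h=0$ gives $Z=Z'$. If $h$ is irreducible and $h\delta=H_g$, then
$g=z+hg'$ with $z\in Z$, and so $\delta=H_{g'}$. This proves
torsion-freeness.

Let $K$ be the fraction field of $Z$ and put $A_K=A\otimes_ZK$. This is a
smooth symplectic $K$-algebra. By \eqref{E1.0.1}, $(Od(A)/Hd(A))\otimes_ZK$ is
the de Rham cohomology $H^1_{dR}(A_K/K)$. By generic base change and
Grothendieck's comparison theorem \cite{Gro}, its dimension is
$\dim H^1(F,\CC)$.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}
\label{sec2}

Throughout this section, until its last proof, we assume $H^1(F,\CC)\neq0$.
Our aim is to construct ozone derivations of degree $\leq w$.

Embed $X$ in a projective space $\PP^M$ by all monomials of degree at most
$\max_i\deg x_i$, including $1$. The action of $\CC^\times$ extends linearly
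to $\PP^M$. Let $\omega$ be the Fubini--Study form. By resolution of
singularities and generic smoothness, there is a nonempty affine open set
$B^\circ\subseteq B$ with the following properties. The map $f$ is smooth over
$B^\circ$. It extends to a smooth projective family $\overline X\to B^\circ$
whose boundary is a relative normal crossings divisor. The embedding extends
to a morphism $\overline X\to\PP^M$. Denote the fibers of this family by
$\overline F_b$.

We define a Hermitian holomorphic vector bundle $\cE\neq0$ on $B^\circ$. Its
fiber $\cE_b$ consists of closed holomorphic $1$-forms on $F_b$. There are two
cases.

\medskip\noindent
{\bf Case 1:} $H^1(\overline F_b,\CC)\neq0$. Let $\cE_b$ be the space of
holomorphic $1$-forms on $\overline F_b$, with the norm
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
\|\alpha\|^2=\int_{\overline F_b}\sqrt{-1}\,\alpha\wedge\overline\alpha\wedge
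\omega^{2r-1}.
\end{equation}
It is positive definite because $\omega$ is K\"ahler on $F_b$. So the flat
pairing $\int\alpha\wedge\beta\wedge\omega^{2r-1}$ polarizes the variation of
Hodge structure $H^1(\overline F_b)$, and $\cE$ is its smallest Hodge
subbundle. By Griffiths' curvature formula \cite{Gri}, $\cE$ is Nakano
semipositive.

\medskip\noindent
{\bf Case 2:} $H^1(\overline F_b,\CC)=0$. Then $H^1(F_b,{\mathbb Z})$ consists
of the classes of the forms $\frac{1}{2\pi\sqrt{-1}}\,d\log u$, where $u$ is a
unit on $F_b$. Such a class is determined by the divisor of $u$ on
$\overline F_b$. Parallel transport permutes the boundary components, so this
local system has finite monodromy. Let $\cE_b$ be the complex span of the
forms $d\log u$, and give $\cE$ a flat metric.

\medskip

The next estimate says that the norm of $\cE$ controls forms locally on $U$.
It is uniform both near the singular fibers and under scaling. Every point of
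$U$ has local coordinates consisting of the $\Omega_i$ and $2r$ of the $x_j$.
By a {\it box} we mean a polydisc in such coordinates that is relatively
compact in a larger coordinate polydisc. We measure relative forms on a box
with the Euclidean metric of these coordinates.

\begin{lemma}
\label{lem2.1}
For every box $\Delta$ there is a constant $C$ such that
$$\int_{\Delta\cap F_b}|\lambda^*\alpha|^2~\leq~C\,\|\alpha\|^2$$
for all $b\in f(\Delta)$, all $\lambda\in\CC^\times$ with $\lambda b\in B^\circ$,
and all $\alpha\in\cE_{\lambda b}$.
\end{lemma}

\begin{proof}
In Case 1, the left side is at most a constant times
$$\int_{F_b}\sqrt{-1}\,\lambda^*\alpha\wedge\overline{\lambda^*\alpha}\wedge
\omega^{2r-1}
=\int_{\overline F_{\lambda b}}\sqrt{-1}\,\alpha\wedge\overline\alpha\wedge
\big((\lambda^{-1})^*\omega\big)^{2r-1}.$$
The forms $\omega$ and $(\lambda^{-1})^*\omega$ are cohomologous on $\PP^M$.
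So this integral equals $\|\alpha\|^2$.

In Case 2, choose a finite monodromy-invariant set of integral classes that
spans the local system. It suffices to bound $|\lambda^*d\log u|$ on
$\Delta\cap F_b$, where $u$ is a unit on $F_{\lambda b}$ representing one of
these classes. The degrees in $\PP^M$ of the level sets of $u$ are bounded by
the intersection number of its polar divisor with $\omega^{2r-1}$. Hence they
are bounded by a number $N$ independent of $b$ and $\lambda$. The same bound
holds for $v=\lambda^*u$, because $\lambda$ acts linearly.

Consider a coordinate disc in $F_b$, inside the larger polydisc, of a fixed
radius and centered at a point of $\Delta$. It lies on the intersection of
$F_b$ with $2r-1$ hyperplanes. By B\'ezout's theorem, $v$ is either constant
on this disc or takes each value at most $N$ times. In the second case the
image of $\log v$ contains no disc of radius greater than $\pi(N+1)$. By
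Bloch's theorem, the derivative of $\log v$ at the center is bounded in terms
of $N$ and the radius. The assertion follows.
\end{proof}

\begin{proposition}
\label{pro2.2}
Let $c\in B^\circ$ and $\alpha_0\in\cE_c$. Then there is an ozone derivation
$\delta$, whose homogeneous components all have degree $\leq w$, such that
$\delta|_{F_c}=\pi^\sharp\alpha_0$.
\end{proposition}

\begin{proof}
Put ${\mathfrak d}=\sum_id_i$ and $\rho(b)=1+\sum_i|b_i|^{2/d_i}$.

\medskip\noindent
{\bf Claim 1:} $\cE$ has a holomorphic section $\sigma$ with
$\sigma(c)=\alpha_0$ and
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\int_{B^\circ}\|\sigma\|^2\,\rho^{-{\mathfrak d}-1/2}\,dV<\infty,
\end{equation}
where $dV$ is Lebesgue measure.

\noindent
{\it Proof:} We use the following form of the H\"ormander--Demailly theorem
\cite{Dem}. Let $\cE$ be a Nakano semipositive bundle on a Stein manifold of
dimension $d$. Let $\varphi$ be a plurisubharmonic function with
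$\sqrt{-1}\,\partial\overline\partial\varphi$ bounded below by a K\"ahler
form. Let $\eta$ be a smooth, compactly supported, $\overline\partial$-closed
$\cE$-valued $(d,1)$-form, and suppose that $\varphi$ is bounded on its
support. Then $\eta=\overline\partial\gamma$ for some $\gamma$ with
$\int\|\gamma\|^2e^{-\varphi}<\infty$.

Trivialize the canonical bundle of $B^\circ$ by $db_1\wedge\cdots\wedge db_d$,
and take
$$\varphi(b)={\mathfrak d}\,\log\sum_i|b_i-c_i|^{2/d_i}
+\frac{1}{2\max_id_i}\log(1+|b|^2).$$
Then $e^{\varphi}\leq C\rho^{{\mathfrak d}+1/2}$. Also $e^{-\varphi}$ is not
integrable near $c$: the measure $(\sum_i|z_i|^{2/d_i})^{-{\mathfrak d}}dV$ is
invariant under the weighted scaling of $z=b-c$.

Let $\sigma_0$ be a smooth compactly supported section that is holomorphic
near $c$ and has $\sigma_0(c)=\alpha_0$. Solve
$\overline\partial\gamma=\overline\partial\sigma_0$. The section $\gamma$ is
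holomorphic near $c$, so the integral bound forces $\gamma(c)=0$. Then
$\sigma=\sigma_0-\gamma$ has the required properties.

\medskip

The section $\sigma$ is a holomorphic relative $1$-form $\alpha$ on
$f^{-1}(B^\circ)$, closed on the fibers.

\medskip\noindent
{\bf Claim 2:} $\alpha$ extends holomorphically to $U$, and for every box
$\Delta$ there is a constant $C$ with
\begin{equation}
\label{E2.2.2}\tag{E2.2.2}
\int_\Delta|\lambda^*\alpha|^2~\leq~C\,|\lambda|
\qquad\text{whenever }|\lambda|\geq1.
\end{equation}

\noindent
{\it Proof:} By Lemma \ref{lem2.1} and a change of variables,
$$\int_\Delta|\lambda^*\alpha|^2\leq C\int_{f(\Delta)}\|\sigma(\lambda b)\|^2dV
=C\,|\lambda|^{-2{\mathfrak d}}\int_{\lambda f(\Delta)}\|\sigma\|^2dV.$$
On $\lambda f(\Delta)$ we have $\rho\leq C'|\lambda|^2$. So \eqref{E2.2.1}
bounds the last integral by a constant times $|\lambda|^{2{\mathfrak d}+1}$,
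which gives \eqref{E2.2.2}. For $\lambda=1$ we see that $\alpha$ is locally
square integrable on $U$. Hence it extends across the hypersurface
$U\setminus f^{-1}(B^\circ)$.

\medskip

Expand $\lambda^*\alpha=\sum_j\lambda^j\alpha_j$ on $U$. Cauchy's formula on
the circle $|\lambda|=R$, together with \eqref{E2.2.2}, gives
$\|\alpha_j\|_{L^2(\Delta)}\leq CR^{1/2-j}$. Letting $R\to\infty$, we obtain
$\alpha_j=0$ for $j\geq1$.

By Lemma \ref{lem1.1} and Hartogs' theorem, $\delta=\pi^\sharp\alpha$ extends
to a holomorphic vector field on $X$. It preserves $\pi$ and kills every
$\Omega_i$. Its Taylor component of degree $j+w$ is $\pi^\sharp\alpha_j$, which
vanishes for $j\geq1$. Hence $\delta$ is a polynomial vector field with all
the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
The first assertions and (1) $\Leftrightarrow$ (3) follow from Lemma
\ref{lem1.2}. A nonzero homogeneous Hamiltonian derivation has degree $>w$,
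so (1) $\Rightarrow$ (2). If (3) fails, apply Proposition \ref{pro2.2} to some
$\alpha_0\neq0$. The homogeneous components of $\delta$ are ozone derivations
of degree $\leq w$, and not all of them are zero. So (2) $\Rightarrow$ (3).
\end{proof}

\section{An odd number of variables}
\label{sec3}

In this section $A$ is graded, $n=2r+1$, and $\Omega\neq0$ is the Pfaffian. A
graded twist replaces $\pi$ by $\pi+E\wedge\delta$, so it does not change
$\Omega$.

\begin{lemma}
\label{lem3.1}
Suppose $A$ is unimodular. Then $\Omega$ is a potential. If $\Omega$ is
square-free, then $Z=\CC[\Omega]$ and $Pd(A)=ZE\oplus Od(A)$.
\end{lemma}

\begin{proof}
Unimodularity means that $d\iota_\pi\nu=0$. By the Jacobi identity,
$\iota_\pi$ commutes with $[d,\iota_\pi]$. Hence the $1$-form
$\eta=\iota_{\pi^r}\nu$ is closed. It has degree $\ell$, so
$\ell\eta=d\iota_E\eta=\pm d\Omega$. Thus $\Omega$ is a potential.

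If $\Omega$ is square-free, then $Z=\CC[\Omega]$ by Lemma \ref{lem1.2}. Let
$\delta\in Pd(A)$. Then $\delta(\Omega)\in Z$. Since $\ell>\deg x_i$ for all
$i$, the polynomial $\delta(\Omega)$ has no constant term. So
$\delta(\Omega)=\ell z\Omega$ for a unique $z\in Z$, and $\delta-zE$ is ozone.
\end{proof}

\begin{lemma}
\label{lem3.2}
Suppose $A$ is unimodular and $\Omega=g_1\cdots g_s$ is square-free. Then the
$\delta_i=g_i^{-1}H_{g_i}$ are ozone derivations of degree $0$, and
$\delta_1,\ldots,\delta_{s-1}$ are linearly independent.
\end{lemma}

\begin{proof}
Since $H_\Omega=0$, the element $g_i$ divides $H_{g_i}$. So $\delta_i$ is a
polynomial derivation, and it is clearly ozone. If $\sum_ic_i\delta_i=0$, then
$\sum_ic_i\,d\log g_i=h\,d\log\Omega$ for a rational function $h$. Contracting
with $E$ shows that $h$ is constant. Taking residues shows that all $c_i$ are
equal.
\end{proof}

The key point in the quadratic case is that there are no derivations of degree
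less than $-1$. This leaves too few eigenvalues for a rational representation
of the monodromy.

\begin{proposition}
\label{pro3.3}
Let $A$ be quadratic and unimodular, with $\Omega=g_1\cdots g_s$ square-free.
Suppose that $n\geq5$ or that $s=1$. Then $\dim H^1(F,\CC)=s-1$, and the
monodromy acts trivially on $H^1(F,\CC)$.
\end{proposition}

\begin{proof}
Let $\overline F$ be a smooth compactification of $F$. By \cite{Del},
$W:=H^1(\overline F,\CC)$ is the weight one part of $H^1(F,\CC)$. It is defined
over ${\mathbb Q}$ and stable under the monodromy. Its invariant part is the
weight one part of $H^1(\PP^{n-1}\setminus\{\Omega=0\})$, which is zero.

We claim that $W=0$. Suppose not. All nonzero fibers of $\Omega$ are
equivariantly isomorphic, so Proposition \ref{pro2.2} applies to $F$, and we
are in Case 1. Thus every holomorphic $1$-form $\alpha_0$ on $\overline F$
satisfies $\pi^\sharp\alpha_0=(\delta^{(0)}+\delta^{(-1)})|_F$, where
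$\delta^{(j)}$ is an ozone derivation of degree $j$. The form on $F$
corresponding to $\delta^{(j)}$ is an eigenform of the monodromy with
eigenvalue $\zeta^j$. Since $W$ has no invariants, the monodromy acts on
$H^{1,0}(\overline F)$ by $\zeta^{-1}$, and $\delta^{(-1)}\neq0$ when
$\alpha_0\neq0$.

So the eigenvalues on $W$ are exactly $\zeta$ and $\zeta^{-1}$. As $n$ is odd,
$\zeta^2$ is a Galois conjugate of $\zeta$, so it is an eigenvalue too. This
forces $n=3$. Then $\Omega$ is killed by the nonzero constant vector field
$\delta^{(-1)}$. So $\Omega$ is a binary cubic and $s=3$, a contradiction.
Hence $W=0$.

Next consider the closure $Y=\{\Omega=t^n\}\subset\PP^n$ of $F$. It is smooth
in codimension one, and its boundary has $s$ components. A class in
$H^1(F,\CC)$ has a residue along each of them. If all $s$ residues vanish, the
class extends to the smooth locus $Y_{reg}$. A general linear curve section of
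$Y$ is a smooth projective curve in $Y_{reg}$, and $H^1(Y_{reg})$ injects into
its cohomology by the Lefschetz theorem. So $H^1(Y_{reg})$ has weight one, and
the class lies in $W=0$.

Thus the residues embed $H^1(F,\CC)$ in $\CC^s$. The monodromy fixes the
boundary of $Y$ pointwise, so it acts trivially on the residues. The residue
theorem on the curve section gives one linear relation among them. Hence
$\dim H^1(F,\CC)\leq s-1$.

Conversely, there are no nonzero Hamiltonian derivations of degree $0$. So
$\delta_1,\ldots,\delta_{s-1}$ are linearly independent in $Od(A)/Hd(A)$. They
have the same degree, and this module is graded and torsion-free over
$\CC[\Omega]$. Hence they are independent over $\CC[\Omega]$. By Lemma
\ref{lem1.2}, $\dim H^1(F,\CC)\geq s-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Both rigidity and $H$-ozoneness imply unimodularity
\cite[Lemmas 4.4(3) and 7.6(2)]{TWZ}. For unimodular $A$ we may use Theorem
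\ref{thm0.2} and Lemma \ref{lem3.1}.

(1) $\Rightarrow$ (2): Since $E$ is not ozone, there is no nonzero ozone
derivation of degree $\leq0$. Apply Theorem \ref{thm0.2}.

(2) $\Leftrightarrow$ (6): This follows from Theorem \ref{thm0.2}.

(2) $\Rightarrow$ (3), (4), (5): We have $Pd(A)=ZE\oplus Hd(A)$, where
$Z=\CC[\Omega]$ and $Hd(A)\cong A/Z$.

(3), (4) or (5) $\Rightarrow$ (1): We have $PH^1(A)_j=Pd(A)_j$ for $j\leq0$.
So each condition shows that $Pd(A)_{\leq0}=\CC E$. By
\cite[Lemma 4.4(8)]{TWZ}, $A$ is rigid.

Now let $A$ be quadratic. Clearly (1) $\Rightarrow$ (7). Lemma \ref{lem3.2}
gives (7) $\Rightarrow$ (8), and Proposition \ref{pro3.3} gives
(8) $\Rightarrow$ (6).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Twisting changes neither $\Omega$ nor $rgt(A)$. By \cite[Corollary 0.3 and
Theorem 0.5]{TWZ}, we may assume that $A$ is unimodular, and then
$rgt(A)=1-\dim Pd(A)_0$. Part (1) is Proposition \ref{pro3.3}.

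The graded $\CC[\Omega]$-module $M=Od(A)/Hd(A)$ is torsion-free and bounded
below, hence free, and it has rank $s-1$. Let $\delta$ represent a nonzero
element of $M_j$, and write $\delta|_F=\pi^\sharp\alpha$. The form $\alpha$
has eigenvalue $\zeta^j$.

Suppose that $\alpha=da$ for a regular function $a$ on $F$. We may take $a$ to
have eigenvalue $\zeta^j$. Then $a$ extends to an element $\tilde a$ of degree
$j$ in $A[\Omega^{-1}]$, and $\delta=H_{\tilde a}$ by homogeneity. This
contradicts torsion-freeness. So $H^1(F)_j\neq0$, and $n$ divides $j$ by part
(1). Since $j\geq-1$, we get $j\geq0$.

Thus $M$ is free of rank $s-1$ and lives in degrees $\geq0$. By Lemma
\ref{lem3.2}, $\delta_1,\ldots,\delta_{s-1}$ form a basis. Parts (2) and (3)
now follow from Lemma \ref{lem3.1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.6}]
Let $a\in Q_n$ be a lift of $\Omega$ with $[a,Q]\subseteq\hbar^NQ$, where
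$N\geq2$. Every lift has this property for $N=2$. The derivation
$\hbar^{-N}[a,-]$ reduces to a Poisson derivation $\delta$ of $A$ of degree
$n$. Since $[a,a]=0$, we have $\delta(\Omega)=0$. By Theorem \ref{thm0.3},
$\delta=H_g$ for some $g\in A_n$.

If $\hat g\in Q_n$ lifts $g$, then $a-\hbar^{N-1}\hat g$ has the same property
with $N+1$ in place of $N$. In the limit we obtain a central lift $a$ of
$\Omega$. Any homogeneous central element of $Q$ reduces to a scalar multiple
of a power of $\Omega$. Subtracting that multiple of the corresponding power
of $a$, dividing by $\hbar$ and repeating, we see that the center is
$\CC[[\hbar]][a]$.
\end{proof}

\section{Proof of Theorem \ref{thm0.5}}
\label{sec4}

Let $A$ be quadratic and unimodular, and put $P=\PP^{n-1}$. In this section
$\pi^\sharp:T^*_P\to T_P$ denotes the anchor of the induced Poisson structure.
The bundle $T^*_P$ is a Lie algebroid, and it acts on $\cO(j)$ by
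$\nabla_{dg}(a)=\{g,a\}$. Let
$$\cC^\bullet(j)=\wedge^\bullet T_P\otimes\cO(j)$$
be the Chevalley--Eilenberg complex of this action.

Let ${\mathfrak X}^i(j)=\wedge^i\CC^n\otimes\cO(i+j)$ be the sheaf on $P$ of
$i$-vector fields of degree $j$ on the cone. Restricting polyvector fields to
functions of degree $0$ gives an exact sequence of complexes
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
0\to\cC^{\bullet-1}(j)\xrightarrow{\;E\wedge\;}{\mathfrak X}^\bullet(j)\to
\cC^\bullet(j)\to0.
\end{equation}
For $j>-n$ the sheaves ${\mathfrak X}^i(j)$ have no higher cohomology.
Therefore
\begin{equation}
\label{E4.0.2}\tag{E4.0.2}
PH^i(A)_j={\mathbb H}^i(P,{\mathfrak X}^\bullet(j))\qquad(j>-n).
\end{equation}

\begin{proposition}
\label{pro4.1}
Let $D\subset P$ be a closed Poisson subvariety all of whose points are
contracting. Then ${\mathbb H}^\bullet_D(P,\cC^\bullet(j))=0$ for all $j>-n$.
\end{proposition}

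\begin{proof}
Irreducible components, singular loci and degeneracy loci of Poisson varieties
are Poisson subvarieties \cite{Po}. So $D$ has a finite filtration by closed
subsets whose successive differences $Y$ are smooth connected Poisson
subvarieties on which the rank is constant.

Let $Y$ be such a stratum, with codimension $c$, ideal $I$ and normal bundle
$N$. It suffices to show that the complex of local cohomology sheaves
${\mathcal H}^c_Y(\cC^\bullet(j))$ is exact at every $x\in Y$. Filter it by the
annihilators of the powers of $I$. This is an increasing exhaustive filtration
by subcomplexes, with quotients
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
\wedge^\bullet T_P|_Y\otimes\cO(j)\otimes\det N\otimes\Sym^aN,\qquad a\geq0.
\end{equation}

Choose $\theta\in\fg_x$ as in the definition of a contracting point, and put
$\tau=\tr(\ad\theta)$. Then $\operatorname{Re}\tau>0$. Since the rank is
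constant along $Y$, we can extend $\theta$ to a local $1$-form such that
$\pi^\sharp\theta$ vanishes along $Y$. The Lie derivative
$L_\theta=d\iota_\theta+\iota_\theta d$ on the complex \eqref{E4.1.1} is then
$\cO_Y$-linear. We compute its eigenvalues on the fiber at $x$.

(a) The operator $[\theta,-]$ on $T^*_xP$ preserves $\fg_x$, where it is
$\ad\theta$. It induces zero on $T_x^*P/\fg_x$, because $\pi^\sharp\theta$
vanishes along $Y$ and the image of $\pi^\sharp$ is tangent to $Y$. So the
eigenvalues on $\wedge^\bullet T_xP$ have real part $\leq0$.

(b) The conormal space $N_x^*$ lies in $\fg_x$, and $\theta$ acts on it by
$\ad\theta$. Moreover $\ad\theta$ maps $\fg_x$ into $N_x^*$, again because
$\pi^\sharp\theta$ vanishes along $Y$. So the eigenvalue on $\det N_x$ is
$-\tau$, and the eigenvalues on $\Sym^aN_x$ have real part $\leq0$.

(c) The action on the fiber of $\cO(j)$ depends only on $\theta(x)$. So we may
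compute it with a local function $g$ such that $dg(x)=\theta(x)$. Use
homogeneous coordinates $(z,zy_1,\ldots,zy_{n-1})$, and write
$H_g=\kappa(y)\,z\partial_z+v$, where $v$ is a vector field on $P$ vanishing at
$x$. The eigenvalue on $\cO(j)$ is $j\kappa(x)$. The linearization of $v$ has
trace $\tau$ on $\fg_x$. It has trace $0$ on $T_x^*P/\fg_x$, where it is
symplectic. Since $A$ is unimodular, $H_g$ has divergence zero, which gives
$n\kappa(x)+\tau=0$. So the eigenvalue on $\cO(j)$ is $-j\tau/n$.

Altogether, every eigenvalue of $L_\theta$ has real part at most
$-(1+j/n)\operatorname{Re}\tau$, which is negative. Hence $L_\theta$ is
invertible on the stalk of \eqref{E4.1.1} at $x$. It is also homotopic to
zero, so this stalk is exact. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.5}]
Let $j>-n$ and $D=\{\Omega=0\}$. By \eqref{E4.0.1}, \eqref{E4.0.2} and
Proposition \ref{pro4.1},
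$$PH^i(A)_j={\mathbb H}^i(P\setminus D,{\mathfrak X}^\bullet(j))
=PH^i(A[\Omega^{-1}])_j.$$
The map $F\times\CC^\times\to\Spec A[\Omega^{-1}]$, $(y,\lambda)\mapsto\lambda y$,
is the quotient by the free action of the $n$th roots of unity. By Lemma
\ref{lem3.1}, $\pi$ pulls back to the product of a symplectic structure on $F$
with the zero structure on $\CC^\times$. The Poisson cohomology of this
product is
$$H^\bullet(F,\CC)\otimes\CC[\lambda^{\pm1}]\otimes
\wedge^\bullet(\CC\,\lambda\partial_\lambda).$$
Taking invariants of degree $j$ gives \eqref{E0.5.1}.

A nonzero $i$-vector field has degree at least $-i$. So in degrees $j\leq-n$
only the constant $n$-vector field remains, and it is not a coboundary. For
the same reason, \eqref{E0.5.1} shows that $H^i(F)_j=0$ when $-n<j<-i$.

Suppose the monodromy has an eigenvalue of order $m>1$ on $H^i(F,\CC)$. Then
$m$ is odd, and all primitive $m$th roots of unity are eigenvalues. One of
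them is $\zeta^j$ with $j=-n(m-1)/(2m)$, and $-n<j\leq-n/3$. Hence
$i\geq n/3$.
\end{proof}

\section{Examples and comments}
\label{sec5}

\begin{example}
\label{ex5.1}
Let $V$ be a stable bundle of rank $k$ and degree $n$ on an elliptic curve,
where $0<k<n-1$ and $\gcd(n,k+1)=1$. The Feigin--Odesskii bracket $q_{n,k}$
\cite{FO} lives on the projective space of nonsplit extensions
$0\to\cO\to W\to V\to0$. Let $A$ be its unimodular quadratic lift. At the point
$W$ the bracket has rank $n-\dim\End(W)$ \cite[Proposition 2.3]{HP}, and the
isotropy Lie algebra is $\End(W)/\CC$ \cite{GM}.

The rank and degree of $W$ are coprime, so $\Omega$ vanishes exactly where $W$
is unstable. There $W=\bigoplus_aW_a$ is a sum of at least two semistable
bundles with distinct slopes $\mu_a$. Let $\theta$ act on $W_a$ by $\mu_a$.
Then $\ad\theta$ acts on $\Hom(W_b,W_a)$ by $\mu_a-\mu_b$. This space is zero
if $\mu_a<\mu_b$, and nonzero if $\mu_a>\mu_b$. So the point is contracting,
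and Theorem \ref{thm0.5} applies to $A$.

For $n=3$, $\Omega$ is a smooth cubic and $H^1(F,\CC)=0$. The spaces $H^2(F)_j$
have dimensions $2,3,3$ for $j\equiv0,1,2\pmod 3$. We recover the Hilbert
series of \cite{VdB,Pi}.
\end{example}

For $d>1$, $PH^1$-minimality involves the periods of the symplectic form. Let
$K$ and $A_K$ be as in the proof of Lemma \ref{lem1.2}. Let $\varpi$ be the
symplectic form of $A_K$ over $K$, and let $\nabla$ be the Gauss--Manin
connection on $H^2_{dR}(A_K/K)$.

\begin{proposition}
\label{pro5.2}
Let $A$ be graded with a reduced potential. Then $A$ is $PH^1$-minimal if and
only if both of the following hold.
\begin{enumerate}
\item[(1)] $A$ has no nonzero ozone derivation of degree $\leq0$.
\item[(2)] The only derivations $\xi$ of $K$ with $\nabla_\xi[\varpi]=0$ are
the $K$-multiples of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lift a derivation $\xi$ of $K$ to a derivation $\delta$ of $A_K$. The relative
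form ${\mathcal L}_\delta\varpi$ represents $\nabla_\xi[\varpi]$, and $\delta$
is Poisson if and only if this form is zero. Changing the lift changes the
form by an arbitrary exact form. So $\xi$ has a Poisson lift if and only if
$\nabla_\xi[\varpi]=0$. After multiplication by a nonzero element of $Z$, such
a lift preserves $A$. Hence (2) says that every $\delta\in Pd(A)$ acts on $Z$
as $zE$ for some $z\in K$.

In that case $z\Omega_i\in Z$ for all $i$. This gives $z\in Z$ when $d\geq2$.
When $d=1$, it follows as in Lemma \ref{lem3.1}. So (2) is equivalent to
$Pd(A)=ZE\oplus Od(A)$. By Theorem \ref{thm0.2}, (1) is equivalent to
$Od(A)=Hd(A)$.
\end{proof}

\begin{example}
\label{ex5.3}
Let $A=\CC[x,y,z,t_1,t_2,t_3]$ with all variables of degree $1$. Put
$$q_1=t_1^2+t_2^2+t_3^2,\qquad q_2=t_1^2+2t_2^2+3t_3^2,\qquad
g=x^3+y^3+z^3+xq_1+yq_2.$$
Let the $t_i$ be central, and set $\{x,y\}=g_z$, $\{y,z\}=g_x$ and
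$\{z,x\}=g_y$. Then $(t_1,t_2,t_3,g)$ is a reduced potential. We claim that $A$
is rigid and $H$-ozone, but not $PH^1$-minimal.

Let $\delta$ be a Poisson derivation of degree $0$ or $-1$. It preserves
$Z=\CC[t_1,t_2,t_3,g]$. If its degree is $0$, it induces a Poisson derivation
of the rigid algebra $A/(t_1,t_2,t_3)$, and after subtracting a multiple of
$E$ we may assume that the induced derivation is zero. In both degrees, $\delta$
then maps every variable, and also $g$, into $\CC[t_1,t_2,t_3]$. Now
$$\delta(g)=3x^2\delta(x)+3y^2\delta(y)+3z^2\delta(z)+x\delta(q_1)+y\delta(q_2)
+q_1\delta(x)+q_2\delta(y).$$
So $\delta$ kills $x$, $y$, $z$, $q_1$ and $q_2$. A nonzero constant or linear
vector field in the $t_i$ cannot kill both $q_1$ and $q_2$. Hence $\delta=0$.
Thus $A$ is rigid, and it is $H$-ozone by Theorem \ref{thm0.2}.

On the other hand,
$$\phi=t_2t_3\,\partial_{t_1}-2t_1t_3\,\partial_{t_2}+t_1t_2\,\partial_{t_3}$$
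kills $x$, $y$, $z$, $q_1$ and $q_2$, so it is a Poisson derivation. Suppose
$\phi=uE+H_a$ with $u\in Z$. Then $\phi(q_1)=0$ gives $u=0$, which contradicts
$\phi(t_1)\neq0$. So $A$ is not $PH^1$-minimal.
\end{example}

\begin{example}
\label{ex5.4}
Theorem \ref{thm0.4} fails for $n=3$. For the potential $\Omega=xy(x+y)$, the
constant vector field $\partial_z$ is an ozone derivation. The Milnor fiber is
the product of a line with an elliptic curve minus three points, so
$\dim H^1(F,\CC)=4$, while $s-1=2$. This is the exceptional case in the proof
of Proposition \ref{pro3.3}.
\end{example}

\end{document}
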